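\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

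\title[Irreducible modules over contact Lie superalgebras]
{Irreducible modules over the contact Lie superalgebras $K(2m+1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m$ and $n$ we find the degenerate generalized Verma modules over $K(2m+1,n)$, their singular vectors and their irreducible quotients. The inducing module may be any irreducible module, of finite or infinite dimension. When it is finite-dimensional we list all composition factors.
\end{abstract}

\maketitle

\section{Introduction}

The polynomial contact vector fields in $2m+1$ even and $n$ odd variables form a $\ZZ$-graded Lie superalgebra $\fg=K(2m+1,n)_+$. Its degree zero part is $\CC E\oplus\fs$, where $E$ is the grading element and $\fs=\mathfrak{osp}(n|2m)$. For $m=0$ it is the annihilation superalgebra of the Lie conformal superalgebra $K_n$.

An irreducible $\fs$-module $F$ and an eigenvalue $c$ of $E$ determine a generalized Verma module $M(F,c)$, which has a unique irreducible quotient $L(F,c)$. Those $L(F,c)$ with $\dim F<\infty$ exhaust the irreducible continuous locally finite modules over the completion of $\fg$ (see \cite[\S1]{CCK}). To describe them one has to decide when $M(F,c)$ is reducible, or \emph{degenerate}, and to find its maximal submodule.

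For finite-dimensional $F$ the answer is known on the two edges of the family, where $\fs$ is a Lie algebra. The case $n=0$ is due to Kostrikin \cite{Ko} and to Bakalov, D'Andrea and Kac \cite{BDK}; it is governed by the Rumin complex \cite{Ru}. The case $m=0$ was settled for small $n$ in \cite{CK,CL}, and for all $n\ge4$ by Boyallian, Kac and Liberati \cite{BKL}. Recently Hu and L\"u \cite{HL} considered tensor modules with Laurent coefficients for $m=0$, $n\geq 4$ and arbitrary irreducible $F$. They proved that a Pfaffian relation and a Casimir relation are necessary for reducibility, and they studied the submodules when $F$ is a space of harmonic polynomials. As for mixed dimensions, the survey \cite[\S1.5]{GLS} reports that Leites extended Kostrikin's calculation to contact superalgebras and found no analogue of the second order operator of the case $n=0$. We know that work only through the survey, and we claim no novelty for the first order operators on differential forms and their duals.

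Here we treat all $(m,n)\ne(0,0)$ and all irreducible $F$, with no finiteness or weight hypothesis. Write $e(u,v)$ for the standard generators of $\fs$ and $C$ for its Casimir element. We prove that, for non-trivial $F$, the module $M(F,c)$ is degenerate if and only if
\[
e(u,u)^2=0\qquad\text{and}\qquad C=c\,(c+2m+2-n)\qquad\text{on }F .
\]
The criterion is obtained for all tensor modules, together with the unique minimal and the unique maximal submodule and the quotient between them (Theorem~\ref{th:main}). In particular the necessary condition of \cite{HL} is sufficient for non-trivial $F$. From this we deduce all singular vectors and a realization of every $L(F,c)$ (Theorem~\ref{th:sing}). For finite-dimensional $F$ we list the degenerate modules and their composition factors (Theorems~\ref{th:list} and~\ref{th:factors}); the case $m=0$ gives back the classification in \cite{BKL}. Second order operators do exist in mixed dimensions: with finite-dimensional $F$ they occur exactly when $n=3$, or $n$ is even and $n\le 2m+2$.

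Some of the tools are borrowed. The use of quadratic elements of $U(\fg)$ to produce multiplication operators goes back to \cite{BF,LLZ} and is the method of \cite{HL}. Our argument for the minimal submodule is modelled on the one for Witt algebras in \cite{LLZ}. For Lie algebras, the relation $e(u,u)^2=0$ and the cubic identity that it implies are familiar from the theory of Yangians \cite{KK}. Modules induced from $\fg_{\ge0}$-modules on which $\fg_{>0}$ acts non-trivially are not considered.

\section{The Lie superalgebra $K(2m+1,n)_+$}

We work over $\CC$. Modules are $\ZZ/2\ZZ$-graded and are considered up to reversal of parity. A module over a Lie superalgebra is \emph{trivial} if the action is zero.

Let $V\ne0$ be a superspace of dimension $(2m|n)$ with an even non-degenerate super skew-symmetric form $\om$, and put
\[
\ka=m+1-\frac n2 .
\]
Repeated indices are summed, and
\[
\om^{ab}\om_{cb}=\delta^a_c,\qquad X^a=\om^{ab}X_b,\qquad X_a=X^b\om_{ba},\qquad X^aY_a=-X_aY^a .
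\]
Tensor identities are written as if $V$ were even, and are to be read with the Koszul sign rule. Equivalently, one extends scalars to a Grassmann algebra and takes all vectors and functions to be even. The dimension enters only through $\delta^a_a=2m-n=2\ka-2$.

Let $\fn=V\oplus\CC z$ be the Heisenberg superalgebra, with $[D_a,D_b]=\om_{ab}z$ for a basis $D_a$ of $V$. Put $U=U(\fn)$. We give $D_a$ weight $1$ and $z$ weight $2$. Note that $D_aD^a=(\ka-1)z$.

The Lie superalgebra $\fs=\mathfrak{osp}(V)$ is spanned by the elements $e_{ab}=e_{ba}$, where
\[
e_{ab}\cdot D_c=\om_{cb}D_a+\om_{ca}D_b .
\]
Put $e(u,v)=u^av^be_{ab}$ and $C=\frac12e_{ab}e^{ab}$. For an $\fs$-module $F$ we write elements of $V\otimes F$ as $w=(w^a)$, and we define the $\fs$-invariant operator $(\Om w)^a=e^a{}_bw^b$. Then $C$ acts on $V\otimes F$ as $C\otimes1+1\otimes C-2\Om$. Contracting the commutation relations of $\fs$ gives
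\begin{equation}\label{eq:sym}
(\Om^2)_{ab}+(\Om^2)_{ba}=[e_{ac},e^c{}_b]=-2\ka\,e_{ab}.
\end{equation}

Let $\cO=\CC[t,x^a]$ be the algebra of polynomial functions on the supergroup $\exp\fn$, with $x^a$ of weight $1$ and $t$ of weight $2$. The algebra $U$ acts on $\cO$ through the left invariant fields
\[
D_a=\frac{\partial}{\partial x^a}+\frac12x_a\frac{\partial}{\partial t},\qquad z=\frac{\partial}{\partial t}.
\]
We write $(\xi f)$ for the function obtained by applying $\xi\in U$ to $f$, and $\xi\circ f$ for the composition of operators. The algebra $\cD=\cO\otimes U$ of differential operators is the tensor product of a Weyl algebra and $\End\Lambda(n)$. So it is simple, and its irreducible modules have only scalar endomorphisms.

The Lie superalgebra $\fg$ consists of the fields $X_f=fz+(D^af)D_a$ with $f\in\cO$, and $\fg_j$ corresponds to the $f$ of weight $j+2$. One has
\begin{equation}\label{eq:frame}
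[X_f,D_b]=\mu_f\cdot D_b,\qquad \mu_f=\tfrac12(zf)E+\tfrac12(D^aD^cf)e_{ac},
\end{equation}
where $E$ acts on $V$ as $-1$. The map $X_f\mapsto\mu_f$ identifies $\fg_0$ with $\CC E\oplus\fs$. Since $z=X_1$ and $[z,\fg]=\fg$, \emph{a $\fg$-module annihilated by $z$ is trivial}.

\section{Tensor modules and induced modules}

For $\ga\in\CC$ put
\[
\ga'=2\ka-\ga,\qquad \Gamma=e_{ab}D^aD^b,\qquad \De_\ga=\Gamma+\ga z\ \in\ U\otimes U(\fs).
\]
Fix an irreducible $\cD$-module $P$. For an $\fs$-module $F$, the \emph{tensor module} $T(F,\ga)$ is $P\otimes F$, with $X_f$ acting by
\begin{align}
\rho(f)&=fz+(D^af)D_a+\tfrac12(\De_\ga f)\label{eq:rho}\\
&=z\circ f+D_a\circ(D^af)+\tfrac12(\De_{-\ga'}f).\label{eq:rho2}
\end{align}
This is $X_f+\mu_f$ with $E=\ga$. It is a representation because, by \eqref{eq:frame} and the Jacobi identity, the element $\mu$ attached to $[X_f,X_g]$ is $X_f(\mu_g)-X_g(\mu_f)+[\mu_f,\mu_g]$. Since $\cD$ is simple, an element of $\cD\otimes\Hom(G,F)$ which vanishes on $P\otimes G$ is zero.

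Let $M(F,c)=U(\fg)\otimes_{U(\fg_{\ge0})}F$, where $E$ acts on $F$ as $c$ and $\fg_{>0}F=0$. Let $P_0=\cD/(\cD t+\sum\cD x^a)$. This irreducible $\cD$-module is free of rank one over $U$, and also over $U(\fg_{<0})$. Applying \eqref{eq:rho2} to $1\otimes F$, we see that
\begin{equation}\label{eq:verma}
M(F,c)=T(F,c+2\ka)\qquad\text{for }P=P_0 .
\end{equation}

Denote by $s^{a_1\dots a_j}$ the symmetrization of $D^{a_1}\cdots D^{a_j}$. The relations of $U$ give $D^as^{bc}=s^{abc}+\frac z2(\om^{ab}D^c+\om^{ac}D^b)$ and
\[
s^{ab}s^{cd}=s^{abcd}+\tfrac z2(\om^{ac}s^{bd}+\om^{ad}s^{bc}+\om^{bc}s^{ad}+\om^{bd}s^{ac})+\tfrac{z^2}4(\om^{ac}\om^{bd}+\om^{ad}\om^{bc}).
\]
Writing $D$ for the column $(D^a)$ and using \eqref{eq:sym}, we get
\begin{gather}
D^a\Gamma=s^{abc}e_{bc}+z(\Om D)^a,\qquad \Gamma D^a=s^{abc}e_{bc}-z(\Om D)^a,\label{eq:three}\\
\De_{\ga'}\De_\ga=s^{abcd}e_{ab}e_{cd}+(C+\ga\ga')z^2.\label{eq:four}
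\end{gather}

\begin{definition}
The pair $(F,\ga)$ is \emph{exceptional} if $\De_{\ga'}\De_\ga=0$ in $U\otimes\End F$, that is, if $e(u,u)^2=0$ and $C=\ga(\ga-2\ka)$ on $F$.
\end{definition}

By our convention, the first equation says that the supersymmetrization of $e_{ab}e_{cd}$ vanishes. For $m=0$ its components are the Pfaffians of order four.

Let $\xi\mapsto\xi^*$ be the antipode of $U$, and let $\xi\mapsto\xi_{(1)}\otimes\xi_{(2)}$ be the coproduct. Applied to the factor $U$, the antipode sends $\De_{-\ga'}$ to $\De_{\ga'}$.

\begin{lemma}\label{lem:bil}
Let $h\in\cO$, and let $p$ be a linear form on $U$ supported in a single weight. There are finitely many $f_i,g_i\in\cO$ such that
\[
\sum_i(\xi f_i)(\eta g_i)=(\xi_{(1)}h)\,p(\xi_{(2)}^*\eta)\qquad\text{for all }\xi,\eta\in U .
\]
\end{lemma}

\begin{proof}
There is $\tilde p\in\cO$ with $p(\xi)=(\xi\tilde p)(0)$. Expand the polynomial $h(x)\tilde p(x^{-1}y)$ in two points of $\exp\fn$ as $\sum f_i(x)g_i(y)$. Then apply $\xi\otimes\eta$ and put $y=x$.
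\end{proof}

\begin{lemma}\label{lem:span}
Let $F$ be irreducible and let $N$ be a submodule of $T=T(F,\ga)$.

(a) If $N\ne0$, then $\cO N=T$.

(b) If $N\ne T$ and $\cO\phi\subset N$, then $\phi=0$.
\end{lemma}

\begin{proof}
Since $[\rho(f),h]=X_f(h)$, the subspaces $\cO N$ and $\{\phi:\cO\phi\subset N\}$ are stable under both $\cO$ and $\fg$. By Lemma~\ref{lem:bil} with $h=1$, they are stable under all the operators
\[
\sum f_i\rho(g_i)=p(1)z+p(D^a)D_a+\tfrac12p(\De_\ga),
\]
hence under $\cD\otimes U(\fs)$. By the density theorem $T$ is irreducible over that algebra.
\end{proof}

The next statement is \cite[Theorem 3.9]{HL} when $m=0$ and $n\ge4$.

\begin{proposition}\label{prop:generic}
If $F$ is irreducible and $(F,\ga)$ is not exceptional, then $T(F,\ga)$ is irreducible.
\end{proposition}

\begin{proof}
Choose $p$ of weight $4$ with $\psi=p(\De_{\ga'}\De_\ga)\ne0$ in $\End F$. Use \eqref{eq:rho2} for the first factor and \eqref{eq:rho} for the second. Lemma~\ref{lem:bil} then gives $\sum\rho(f_i)\rho(g_i)=\frac14h\psi$. So $\cO\psi N\subset N$ for every submodule $N$. If $N\neq0$, then $\psi N\ne0$ by Lemma~\ref{lem:span}(a), and $N=T$ by Lemma~\ref{lem:span}(b).
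\end{proof}

\section{The contact operators and reducible tensor modules}

The first three statements of this section are tensor computations, which are carried out in Appendix~A.

\begin{lemma}\label{lem:first}
Let $y_a:G\to F$ be linear maps between $\fs$-modules such that $d=y^aD_a$ is $\fs$-invariant. The following are equivalent:
\begin{enumerate}
\item $d:T(G,\ga-1)\to T(F,\ga)$ is a morphism of $\fg$-modules;
\item $d\,\De_{\ga-1}=0$;
\item $\De_{\ga'}d=0$.
\end{enumerate}
When they hold,
\begin{equation}\label{eq:homot}
\De_\ga y_a=2d\,(e_{ab}D^b+D_a),\qquad y_a\De_{\ga'+1}=2(e_{ab}D^b-D_a)\,d .
\end{equation}
In particular $(F,\ga)$ is then exceptional if $\sum y_aG=F$, and $(G,\ga-1)$ is exceptional if $\bigcap\Ker y_a=0$.
\end{lemma}

For $w\in V\otimes F$ let $\Pi w$ be the symmetrization of $e_{ab}w_c$. Put $Q_\ga=(\Om-1)(\Om+\ga)$. To a pair $(F,\ga)$ we attach three $\fs$-submodules of $V\otimes F$:
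\[
F^\flat=\Ker\Pi\cap\Ker(\Om+\ga'),\qquad F^-=Q_\ga(V\otimes F),\qquad F^+=Q_{\ga'}(V\otimes F).
\]
We say that $F$ is of \emph{Rumin type} if $(F,\ka+1)$ is exceptional and $Q_{\ka+1}=0$ on $V\otimes F$.

\begin{proposition}\label{prop:ops}
(a) $F^\flat$ is the largest submodule $G\subset V\otimes F$ for which $dw=D_aw^a$ defines a morphism $T(G,\ga-1)\to T(F,\ga)$.

(b) Let $(F,\ga)$ be exceptional. Then $\Pi(\Om-1)=0$ and $F^-\subset F^\flat$, and we have morphisms
\begin{align*}
\nabla&:T(F,\ga)\to T\big((V\otimes F)/F^-,\ga+1\big),&\nabla\phi&=(\Om-1)D\phi \bmod F^-,\\
d^+&:T(F,\ga)\to T(F^+,\ga+1),& d^+\phi&=Q_{\ga'}D\phi .
\end{align*}

(c) $\De_{\ka+1}:T(F,\ka-1)\to T(F,\ka+1)$ is a morphism if and only if $F$ is of Rumin type.
\end{proposition}

For $F$ of Rumin type we denote the image of the last morphism by $\cR(F)$.

\begin{lemma}\label{lem:ab}
Let $(F,\ga)$ be exceptional, $h\in\cO$ and $u\in V$. The operators
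\[
\alpha(h,u)\phi=d\big(h\,Q_\ga(u\otimes\phi)\big),\qquad \beta(h,u)\phi=h\,u^a(d^+\phi)_a
\]
belong to the image of $U(\fg)$ in $\End T(F,\ga)$.
\end{lemma}

By \eqref{eq:sym},
\begin{equation}\label{eq:Qsym}
(Q_\ga)_{ab}+(Q_\ga)_{ba}=2(\ga-\ka-1)e_{ab}.
\end{equation}
Let $(F,\ga)$ be exceptional and $F$ non-trivial. It follows that $F^-=0$ exactly when $F$ is of Rumin type and $\ga=\ka+1$, and that $F^+=0$ exactly when $F$ is of Rumin type and $\ga=\ka-1$. So we can define submodules of $T(F,\ga)$ by
\[
S=\begin{cases}d\,T(F^-,\ga-1)&\text{if }F^-\ne0,\\ \cR(F)&\text{if }F^-=0,\end{cases}
\qquad
K=\begin{cases}\Ker d^+&\text{if }F^+\ne0,\\ \Ker\De_{\ka+1}&\text{if }F^+=0.\end{cases}
\]

\begin{theorem}\label{th:main}
Let $P$ be an irreducible $\cD$-module and $F$ a non-trivial irreducible $\fs$-module. Then $T=T(F,\ga)$ is reducible if and only if $(F,\ga)$ is exceptional. In that case:

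(a) $0\ne S\subset K\ne T$, and every non-zero proper submodule lies between $S$ and $K$. In particular $S$ and $T/K$ are irreducible.

(b) If $\ga\ne\ka$, then $K/S$ is trivial.

(c) If $\ga=\ka$, then $H=F^\flat/F^-$ is of Rumin type. There are submodules $S\subset K'\subset K''\subset K$ such that $K'/S$ and $K/K''$ are trivial and $K''/K'\simeq\cR(H)$. If $H$ has a finite composition series with factors $H_i$, then $\cR(H)$ has a filtration whose factors are the $\cR(H_i)$ and trivial modules.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:generic} we may assume that $(F,\ga)$ is exceptional. The operators defining $S$ and $K$ are non-zero, so $S\ne0$ and $K\ne T$. We have $\De_\ga T\ne0$, because $\Gamma\ne0$ on $F$. Also $\De_\ga T\subset K$, by Lemma~\ref{lem:first}(2) for $d^+$, or by $\De_{\ga'}\De_\ga=0$ if $F^+=0$. Hence $K\neq0$ and $T$ is reducible.

Next we claim that
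\begin{equation}\label{eq:SK}
\De_\ga T\subset S,\qquad \De_{\ga'}K=0 .
\end{equation}
If $F^-=0$, the inclusion is the definition of $S$. Otherwise $\sum y_aF^-=F$ by irreducibility, and the first identity in \eqref{eq:homot} applies. If $F^+=0$, the equality is the definition of $K$. Otherwise the coefficients of $d^+$ have no common kernel in $F$, and we apply the second identity in \eqref{eq:homot} to $d^+$.

(a) Let $0\ne N\ne T$ be a submodule. If $F^-\ne0$, then by Lemmas~\ref{lem:ab} and~\ref{lem:span}(a)
\[
N\supset d\,Q_\ga(V\otimes\cO N)=d\,T(F^-,\ga-1)=S .
\]
If $F^+\ne0$, then $\cO\beta(1,u)N\subset N$ for all $u$, so $N\subset K$ by Lemma~\ref{lem:span}(b).

For the two remaining cases we use the following consequences of \eqref{eq:rho}, \eqref{eq:rho2} and the Leibniz rule:
\begin{align}
\De_\ga\circ f&=2\rho(f)+f\De_{\ga-2}+2(D^af)\big((\Om-1)D\big)_a,\label{eq:L1}\\
f\De_{\ga'}&=2\rho(f)+\De_{\ga'-2}\circ f+2D_a\circ(\Om-1)^a{}_b(D^bf).\label{eq:L2}
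\end{align}
In both cases $Q_{\ka+1}=0$, so $Q_{\ka-1}=-2(\Om-1)$.

Let $F^-=0$. Then $\ga-2=\ga'=\ka-1$ and $F^+\ne0$, so $N\subset K$. The last two terms of \eqref{eq:L1} vanish on $K$. Hence $N\supset\De_\ga\cO N=S$.

Let $F^+=0$. Then $\ga'-2=\ga=\ka-1$ and $F^-\ne0$, so $N\supset S$. The last two terms of \eqref{eq:L2} take values in $S$. Hence $\cO\De_{\ka+1}N\subset N$, and $N\subset K$.

Taking $N=K$ gives $S\subset K$.

(b) By \eqref{eq:SK}, $(\ga-\ga')zK=(\De_\ga-\De_{\ga'})K\subset S$.

(c) Here $\ga=\ga'=\ka$ and $F^-=F^+\ne0$. For $\phi\in K$ the element $\psi=(\Om-1)D\phi$ lies in $P\otimes F^\flat$. By \eqref{eq:SK},
\begin{equation}\label{eq:z}
d\psi=-\Gamma\phi-(\ka-1)z\phi=z\phi .
\end{equation}
Thus $\nabla$ maps $K$ into $T(H,\ka+1)$. By the second identity in \eqref{eq:homot}, the morphism $2\nabla d$ on $T(F^\flat,\ka-1)$ is the projection onto $T(H,\ka-1)$ followed by $\De_{\ka+1}$. So $H$ is of Rumin type, by Proposition~\ref{prop:ops}(c). Moreover $d\,T(F^\flat,\ka-1)\subset K$, since $d^+=(\Om+\ka)\nabla$. Put
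\[
K'=K\cap\Ker\nabla,\qquad K''=K'+d\,T(F^\flat,\ka-1).
\]
Then $S\subset K'$ and $K''/K'\simeq\cR(H)$. Formula \eqref{eq:z} gives $zK'\subset S$ and $zK\subset K''$.

Finally, let $H'\subset H$ be a submodule. An element $\phi$ of the kernel of the surjection $\cR(H)\to\cR(H/H')$ lies in $P\otimes H'$ and is annihilated by $\De_{\ka-1}$. Hence $2z\phi=\De_{\ka+1}\phi\in\cR(H')$. Induction on the length finishes the proof.
\end{proof}

It remains to consider $F=\CC$. The pair $(\CC,\ga)$ is exceptional for $\ga=0$ and $\ga=2\ka$. Let $P^\fn$ be the space of $\fn$-invariants in $P$.

\begin{proposition}\label{prop:triv}
(a) If $\ka\ne0$, then $P^\fn$ is the largest proper submodule of $T(\CC,0)$, and $\fn P$ is the smallest non-zero submodule of $T(\CC,2\ka)$.

(b) If $\ka=0$, then $V$ is of Rumin type, $P^\fn$ and $\fn P$ are submodules of $T(\CC,0)$, and $\fn P/(\fn P\cap P^\fn)\simeq\cR(V)$. This module is irreducible, except for $(m,n)=(0,2)$, when it is the direct sum of two irreducible modules.
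\end{proposition}

\begin{proof}
Now $\Om=0$ and $Q_\ga=-\ga$. In (a) we have $F^+=V$, respectively $F^-=V$, and the first paragraph of the proof of Theorem~\ref{th:main}(a) applies. In (b) we have $F^\flat=V$ and $F^-=0$. The image of $d$ is $\fn P$, the kernel of $\nabla$ is $P^\fn$, and $2\nabla d=\De_1$ by \eqref{eq:homot}. So $V$ is of Rumin type. It is irreducible, except for $(m,n)=(0,2)$, when it is the sum of two non-trivial characters. Now apply Theorem~\ref{th:main}(a).
\end{proof}

\begin{remark}
The proofs above remain valid for $\cO=\CC[t^{\pm1},x^a]$, provided that a ``trivial'' $\fg$-module is understood as one annihilated by $z$. For $m=0$ this is the setting of \cite{HL}.
\end{remark}

\section{Singular vectors}

From now on $P=P_0$ and $\ga=c+2\ka$, so that $\ga'=-c$. By \eqref{eq:verma}, $M=M(F,c)=U\otimes F$. The \emph{degree} of a vector is its weight in $U$. The element $E$ acts on the component $M_j$ of degree $j$ as $c-j$, so all submodules are graded. A vector is \emph{singular} if it is annihilated by $\fg_{>0}$.

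\begin{theorem}\label{th:sing}
Let $F$ be any irreducible $\fs$-module.

(a) $M(F,c)$ is degenerate if and only if $e(u,u)^2=0$ and $C=c(c+2\ka)$ on $F$, and in addition $c=0$ if $F$ is trivial.

(b) Let $M$ be degenerate and $F$ non-trivial. Its maximal submodule is $K$, and
\[
L(F,c)\simeq\begin{cases}d^+M\subset M(F^+,c+1)&\text{if }F^+\ne0,\\ \De_{\ka+1}M\subset M(F,c+2)&\text{if }F^+=0.\end{cases}
\]
If $F^-\ne0$, then $F^-$ is irreducible and $S\simeq L(F^-,c-1)$; otherwise $S\simeq L(F,c-2)$. Unless $c=-\ka$ or $c\in\ZZ_{>0}$, one has $K=S$.

(c) The singular vectors of degree $1$ are the $D_aw^a$ with $\Pi w=0$ and $\Om w=cw$.

(d) Non-zero singular vectors of degree $>1$ exist if and only if $F$ is non-trivial of Rumin type and $c=1-\ka$. They have degree $2$. For $\ka\ne-1$ they are the vectors
\[
D^aD^be_{ab}v+(\ka+1)zv,\qquad v\in F .
\]
For $\ka=-1$ they are the vectors $D^aD^b\chi(e_{ab})$, where $\chi:\fs\to F$ is a $1$-cocycle.
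\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{th:main} and Propositions~\ref{prop:generic} and~\ref{prop:triv}, since $P_0^\fn=0$ and $\fn P_0\ne P_0$. Part (b) follows from Theorem~\ref{th:main}: the component of least degree of an irreducible submodule is an irreducible $\fg_0$-module, and a trivial subquotient of $M$ is concentrated in degree $c$. Part (c) is Proposition~\ref{prop:ops}(a), because $d$ commutes with $\fg_{\le0}$ and is therefore a morphism exactly when it sends $G$ to singular vectors.

(d) A singular vector of degree $j$ generates a submodule contained in degrees $\ge j$. If $F^-\ne0$, or if $F$ is trivial, every non-zero submodule of a degenerate $M$ meets $M_1$, by Theorem~\ref{th:main}(a) and Proposition~\ref{prop:triv}. So let $F$ be non-trivial of Rumin type and $c=1-\ka$. Every non-zero submodule contains $S_2=\De_{\ka+1}F\simeq F$, which consists of singular vectors. Hence there are no singular vectors of degree $>2$. Those of degree $2$ lie in $K_2$, and $K_2=S_2$ unless $c=2$, that is, unless $\ka=-1$.

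Let $\ka=-1$, so that $\De_{\ka+1}=\Gamma$. A singular vector $w$ of degree $2$ defines a cocycle $\chi$ by $Xw=\Gamma\chi(X)$ for $X\in\fs$. If $\chi=0$, then $U(\fg)w$ has $\CC w$ as its component of degree $2$. It cannot contain $S_2$, so $w=0$.

Conversely, a cocycle $\chi$ defines an $\fs$-module $G=F\oplus\CC g$ with $Xg=\chi(X)$. The relations defining Rumin type span a finite-dimensional $\operatorname{ad}\fs$-stable subspace $W\subset U(\fs)$, which annihilates both $F$ and $G/F$. So $a\mapsto ag$ is an $\fs$-map $W\to F$. It is zero, because $F$ is infinite-dimensional: here $n\ge4$ and $C=0$, whereas by Lemma~\ref{lem:hw} below a finite-dimensional $F$ would have $C=k(k+2)$ with $k\in\ZZ_{>0}$. Thus $G$ is of Rumin type. Therefore $\Gamma g=D^aD^b\chi(e_{ab})$ is a singular vector of $M(G,2)$. It lies in $M(F,2)$, and its cocycle is $\chi$.
\end{proof}

For degenerate $M$ and non-trivial $F$ we have $K_1=F^\flat$ and $S_1=F^-$. So Theorem~\ref{th:main}(b) gives:
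\begin{equation}\label{eq:flat}
\text{if $c\ne-\ka$, then $F^\flat/F^-$ is trivial, and it is zero unless $c=1$.}
\end{equation}

\section{Finite irreducible modules}

Choose a homogeneous basis $v_{\pm1},\dots,v_{\pm r}$ of $V$, with one more vector $v_0$ if $n$ is odd, in which $v_i$ pairs only with $v_{-i}$. \emph{If $n\ge2$ we take $v_1$ odd.} Let $\ep_i$ be the weight of $v_i$. Highest weights refer to the Borel subalgebra of $\fs$ preserving the flag given by $v_1,\dots,v_r$. Let $F(k)$ be the irreducible $\fs$-module with highest weight $k\ep_1$ if $n\ge2$, and with highest weight $\ep_1+\dots+\ep_k$ if $n\le1$. Put
\[
\cK=\begin{cases}\{0,1,\dots,m\}&\text{if }n\le1,\\ \CC\setminus\ZZ_{<0}&\text{if }n=2,\\ \ZZ_{\ge0}\cup(m+\frac12+\ZZ_{\ge0})&\text{if }n=3,\\ \ZZ_{\ge0}&\text{if }n\ge4.\end{cases}
\]
For $n=2$, exchanging $v_1$ and $v_{-1}$ gives an automorphism $\tau$ of $\fg$. We call the twist of a module by $\tau$ its \emph{mirror}. The three statements below are proved in Appendix~B.

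\begin{lemma}\label{lem:hw}
The finite-dimensional irreducible $\fs$-modules with $e(u,u)^2=0$ are the $F(k)$, $k\in\cK$, and, if $n=2$, their mirrors. On these modules $C=k(k-2\ka)$.
\end{lemma}

For $k\in\cK$ put
\[
M_A(k)=M(F(k),-k),\qquad M_B(k)=M(F(k),\,k+n-2m-2),
\]
and let $L_A(k)$ and $L_B(k)$ be the irreducible quotients.

\begin{theorem}\label{th:list}
The degenerate modules $M(F,c)$ with $F$ finite-dimensional and irreducible are the $M_A(k)$ with $k\in\cK$, the $M_B(k)$ with $k\in\cK\setminus\{0\}$, and, if $n=2$, their mirrors. Up to mirrors, those with singular vectors of degree $2$ are:
\begin{enumerate}
\item $M_A(m)$, for $n=0$;
\item $M_B(\ka+1)$, for $n=3$ and for even $n$ with $2\le n\le2m+2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:factors}
For $n\ge2$, the non-trivial composition factors of the maximal submodule are as follows, each with multiplicity one.

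(a) For $M_A(k)$ with $k\ne\ka$: $L_A(k+1)$.

(b) For $M_B(k)$ with $k\ne0,\ka,\ka+1$: $L_B(k-1)$.

(c) For $M_B(\ka+1)$ with $\ka+1\neq0$: $L_A(\ka+1)$.

(d) For $M_A(\ka)=M_B(\ka)$: $L_A(\ka+1)$, also its mirror if $n=2$, and also $L_B(\ka-1)$ if $\ka\ne0$.

\noindent The maximal submodule has a trivial composition factor exactly for $M_B(2m+1)$ and, if $\ka\in\ZZ_{\ge0}$, for $M_B(2\ka+1)$. Its multiplicity is one.

For $n\le1$, consider the sequence $M_A(0),\dots,M_A(m),M_B(m),\dots,M_B(0)$. The maximal submodule of each term but the last is the irreducible quotient of the next term.
\end{theorem}

\begin{remark}
(a) For $m=0$ and $n\ge4$, cases (c) and (d) do not occur, and we obtain the two families of \cite[Theorem 6.5]{BKL}. For $m=0$ and $n=3$, case (c) accounts for the isolated singular vector in the module of weight $(\frac32;\frac12)$ in \cite[Theorem 5.1]{BKL}. Through the correspondence in \cite[\S7]{BKL}, Theorem~\ref{th:sing}(b) also realizes the degenerate $K_3$-modules of \cite{CL} as images of explicit operators.

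(b) The proof of Theorem~\ref{th:factors}(c) shows that $F(\ka+1)$ is of Rumin type for all $n\ge2$, whatever its dimension. So $K(1,n)_+$ has singular vectors of degree $2$ for every $n\ge5$ once $F$ is allowed to be infinite-dimensional.
\end{remark}

\section{Appendix A}

Let $\Phi\in U\otimes\Hom(G,F)$ be $\fs$-invariant of weight $j$, viewed as a map $T(G,\ga-j)\to T(F,\ga)$. By the Leibniz rule,
\begin{equation}\label{eq:defect}
\Phi\rho(f)-\rho(f)\Phi=\sum_\xi(\xi f)\,Y_\xi,\qquad Y_\xi\in U\otimes\Hom(G,F),
\end{equation}
where $\xi$ runs over a homogeneous basis of $U$. If $f$ has weight $\le2$, then $\mu_f$ is constant, and the left side vanishes by \eqref{eq:frame}. Evaluating the coefficients at the origin, we get $Y_\xi=0$ for $\xi$ of weight $\le2$. So only derivatives of $f$ of weight $\ge3$ have to be collected. The same holds if the right side is written in the form $\sum Y_\xi\circ(\xi f)$.

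\begin{proof}[Proof of Lemma~\ref{lem:first}]
For $\Phi=d$, formula \eqref{eq:rho} shows that \eqref{eq:defect} equals $\frac12(d\De_{\ga-1}f)$. Formula \eqref{eq:rho2} shows that it also equals $\frac12(D_a\De_{-\ga'}f)y^a$. The antipode sends $D_a\De_{-\ga'}y^a$ to $-\De_{\ga'}d$. This proves the equivalence.

Now apply to (2) and (3) the derivation of $U$ given by $D^a\mapsto v^a$, $z\mapsto0$, with arbitrary $v$. The result is
\[
y_a\De_{\ga-1}=2d\,e_{ab}D^b,\qquad \De_{\ga'}y_a=2e_{ab}D^b\,d .
\]
Invariance of $d$ means that $e_{ab}y_c-y_ce_{ab}=\om_{cb}y_a+\om_{ca}y_b$. Hence $\Gamma y_a-y_a\Gamma=dD_a+D_ad$. Together with $dD_a-D_ad=y_az$, these formulas give \eqref{eq:homot}. Finally, \eqref{eq:homot}, (2) and (3) give $\De_{\ga'}\De_\ga y_a=0$ and $y_a\De_{\ga'+1}\De_{\ga-1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ops}]
(a) By \eqref{eq:three},
\[
\De_{\ga'}D_aw^a=-s^{abc}e_{ab}w_c-zD^a\big((\Om+\ga')w\big)_a .
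\]
Now use Lemma~\ref{lem:first}(3).

(b) Polarizing $e(u,u)^2=0$, we see that $e(u,u)$ and $e(u,v)$ anticommute on $F$. Since $[e(u,v),e(u,u)]=2\om(u,v)e(u,u)$, it follows that
\[
e(u,u)e(u,v)=\om(v,u)e(u,u),\qquad e(u,v)e(u,u)=\om(u,v)e(u,u).
\]
These two identities say, respectively, that
\begin{equation}\label{eq:pol}
\Pi(\Om-1)=0,\qquad (\Om-1)^a{}_b\,s^{bcd}e_{cd}=0 .
\end{equation}
By \eqref{eq:sym} and $C=-\ga\ga'$,
\[
e^{ab}(e_{ab}w_c+e_{ac}w_b+e_{bc}w_a)=2\big((C-\Om^2-2\ka\Om)w\big)_c=-2\big((\Om+\ga)(\Om+\ga')w\big)_c .
\]
So $(\Om+\ga)(\Om+\ga')$ vanishes on $\Ker\Pi$. Hence $(\Om+\ga')Q_\ga=0$ and $F^-\subset F^\flat$. By \eqref{eq:three} and \eqref{eq:pol},
\[
(\Om-1)D\,\De_\ga=z\,Q_\ga D .
\]
Thus $\nabla\De_\ga=0$, and $\nabla$ is a morphism by Lemma~\ref{lem:first}(2). So is $d^+=(\Om+\ga')\nabla$.

(c) For $\Phi=\De_{\ka+1}$, the part of weight $4$ in \eqref{eq:defect} is $\frac12(\De_{\ka+1}\De_{\ka-1}f)$. It vanishes exactly when $(F,\ka+1)$ is exceptional. The part of weight $3$ is $(Y^af)D_a$, where by \eqref{eq:three}
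\[
Y^a=\De_{\ka+1}D^a-e^a{}_bD^b\De_{\ka-1}=-(\Om-1)^a{}_b\,s^{bcd}e_{cd}-z(Q_{\ka+1}D)^a .
\]
For an exceptional pair, \eqref{eq:pol} shows that this vanishes exactly when $Q_{\ka+1}=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ab}]
Let $p$ be the form of weight $3$ with $p(s^{abc})=0$ and $p(zD^a)=u^a$. By \eqref{eq:three},
\[
p(D^a\De_\ga)=\big((\Om+\ga)u\big)^a,\qquad p(\De_{\ga'}D^a)=\big((\ga'-\Om)u\big)^a .
\]
Take $f_i,g_i$ as in Lemma~\ref{lem:bil}, and use \eqref{eq:rho2} for $\rho(f_i)$ and \eqref{eq:rho} for $\rho(g_i)$. Three products have total weight at least $3$, and they give
\begin{align*}
2\sum\rho(f_i)\rho(g_i)&=-D_a\circ h\,p(D^a\De_\ga)+h\,p(\De_{\ga'}D^a)D_a-(D^ah)\,e_{ab}\,p(D^b\De_\ga)\\
&=D_a\circ h\,(Q_\ga u)^a-h\big((\Om^2+(\ga+1)\Om-\ga')u\big)^aD_a .
\end{align*}
In the second step we used $(D_ah)=D_a\circ h-hD_a$. By \eqref{eq:sym},
\[
(\Om u)^aD_a=-u^a(\Om D)_a,\qquad (\Om^2u)^aD_a=u^a\big((\Om^2+2\ka\Om)D\big)_a .
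\]
So the sum equals $\alpha(h,u)-\beta(h,u)$, and this difference lies in the image of $U(\fg)$ for every $h$.

To separate the two terms, take new $f_i,g_i$, for the form $p$ of weight $2$ with $p(z)=1$ and $p(s^{ab})=0$. By \eqref{eq:rho2}, the operator $2\sum\rho(f_i)\circ g_i$ equals $\ga'h$ on $T(F,\ga)$, and it equals $(\ga'+1)h$ on $T(F^-,\ga-1)$. As $d$ is a morphism,
\[
2\sum\rho(f_i)\big(\alpha(g_i,u)-\beta(g_i,u)\big)=(\ga'+1)\,\alpha(h,u)-\ga'\beta(h,u).
\]
Hence both $\alpha(h,u)$ and $\beta(h,u)$ lie in the image.
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Lemma~\ref{lem:hw}]
Let $F$ be irreducible, with highest vector $v$ of weight $\la=\sum\la_i\ep_i$. An $\operatorname{ad}\fs$-stable subspace $W\subset U(\fs)$ annihilates $F$ if and only if its zero weight space $W_0$ annihilates $v$. Indeed, $WF$ is a submodule, and its component of weight $\la$ is $W_0v$.

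Take for $W$ the span of the symmetrized products $e_{ab}e_{cd}$. Then $W_0$ is spanned by the products with indices $i,-i,j,-j$, where either $0<i<j$, or $i=j$ and $v_i$ is even. For even $v_i,v_j$ with $\om_{i,-i}=\om_{j,-j}=1$, such a product acts on $v$ as a non-zero multiple of
\[
2e_{i,-i}e_{j,-j}+[e_{ij},e_{-i,-j}]+[e_{i,-j},e_{-i,j}]=2(e_{i,-i}-1)e_{j,-j}\qquad(i<j),
\]
or of $4e_{i,-i}^2+[e_{ii},e_{-i,-i}]=4(e_{i,-i}-1)e_{i,-i}$ if $i=j$. Put $\sigma_i=1$ for even $v_i$ and $\sigma_i=-1$ for odd $v_i$. Under the sign rule $e_{i,-i}$ is replaced by $\sigma_i\la_i$. So $e(u,u)^2F=0$ if and only if
\begin{equation}\label{eq:hw}
(\la_i-\sigma_i)\la_j=0\quad\text{for $i<j$, and for $i=j$ when $\sigma_i=1$}
\end{equation}
(for $m=0$, compare \cite[Lemma 3.10]{HL}).

For $n\le1$ the solutions are $\ep_1+\dots+\ep_k$ with $0\le k\le m$. For $n\ge2$ the solutions with $\la_1\ne-1$ are the weights $k\ep_1$. Let $\dim F<\infty$. If $n\ge3$, dominance for $\mathfrak{so}(n)$ gives $\la=k\ep_1$, with $k\in\ZZ_{\ge0}$ for $n\ge4$ and $k\in\frac12\ZZ_{\ge0}$ for $n=3$. If $n=2$ and $\la_1\in\ZZ_{<0}$, then the mirror of $F$ has $\la_1>0$.

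The modules $F(k)$ with $k\in\cK\cap\ZZ$ are subquotients of $V^{\otimes k}$. For $n=2$ every $F(k)$ is a quotient of a finite-dimensional Kac module. Now let $n=2$ or $3$ and $k\notin\{0,\dots,m-1\}$. Odd reflections move $v_1$ past the even vectors, and turn the highest weight of $F(k)$ into
\begin{equation}\label{eq:odd}
\ep_2+\dots+\ep_{m+1}+(k-m)\ep_1 .
\end{equation}
For $n=3$, Kac's criterion \cite[Theorem 8]{K} says that this is the highest weight of a finite-dimensional module exactly when $k-m\in\frac12\ZZ_{\ge0}$. This gives the set $\cK$.

Finally, the usual formula for the Casimir eigenvalue gives $C=k(k+n-2m-2)$ for $n\ge2$, and $C=-\sum_{i\le k}(1+2\ka-2i)$ for $n\le1$. Both equal $k(k-2\ka)$.
\end{proof}

For $n=2$ the Borel subalgebra used in \eqref{eq:odd} is $\tau$-stable. So $F(m)$ is isomorphic to its mirror, while $F(k)$ is not for an integer $k>m$.

\begin{proof}[Proof of Theorems~\ref{th:list} and~\ref{th:factors}]
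The list of degenerate modules follows from Lemma~\ref{lem:hw} and Theorem~\ref{th:sing}(a). We shall often use that $(F^-,\ga-1)$ is exceptional, by Lemma~\ref{lem:first}.

Let $n\le1$. The exceptional values of $c$ are the integers from $0$ to $-2\ka$ other than $-\ka$, and each of them belongs to exactly one $F(k)$. This determines $F^-$ when it is non-zero. It also forces $F^-=0$ for $n=0$ and $c=-m$, which is the only case with $c=1-\ka$. Theorem~\ref{th:sing} now gives all the assertions.

Let $n\ge2$, and let $v$ be the highest vector of $F=F(k)$. The vector $w=v_1\otimes v$ is a highest vector of weight $(k+1)\ep_1$, and comparison of Casimir eigenvalues gives $\Om w=-kw$. Since $k\ne-1$, it lies in the image of $\Om-1$, so $\Pi w=0$. Thus $w\in F^\flat$ for $c=-k$.

(a) By \eqref{eq:flat}, or by Proposition~\ref{prop:triv}(a) if $k=0$, we have $F^-=F^\flat\ni w$. Hence $F^-\simeq F(k+1)$ and $K=S\simeq L_A(k+1)$. In particular, $F(\ka-1)$ is not of Rumin type when $\ka-1\in\cK$.

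(b) Here $k-1\in\cK$ and $k-1\ne\ka$. The space $F^+$ of $M_B(k-1)$ is the space $F^-$ of $M_A(k-1)$, which is $F(k)$. So $d^+$ maps $M_B(k-1)$ onto an irreducible submodule of $M_B(k)$. This submodule must be $S$.

(c) We must show that $F=F(\ka+1)$ is of Rumin type. For $\ka=0$ this follows from Proposition~\ref{prop:triv}(b). Let $\ka\ne0,-1$, put $Q=Q_{\ka+1}$, and suppose that $F^-\ne0$. The highest weight of $F^-$ is $(\ka+1)\ep_1$ plus a weight of $V$. By \eqref{eq:hw} it is a multiple of $\ep_1$, or else $\ka=-2$ and it equals $-\ep_1\pm\ep_i$ with $i>1$. In the latter case the formula for the Casimir eigenvalue gives $C=k'(k'+4)$, where $k'=-1\pm1$. The required value $C=-\ka^2$ then forces the weight $-\ep_1-\ep_2$ or $-\ep_1-\ep_i$ subject to \eqref{eq:hw}. This can arise only for infinite-dimensional $F$, and we return to it at the end of this paragraph. In all other cases $C=-\ka^2$ shows that the highest weight is $\ka\ep_1$. Since $V$ is irreducible, $V\otimes F$ is generated by $v_{-1}\otimes v$. So $Q(v_{-1}\otimes v)$ is non-zero, and it is the highest vector of $F^-$. A highest vector of $V\otimes F$ has a non-zero component in $V\otimes v$, whence $Q_{1,-1}v\ne0$. But $Qw=0$ gives $Q_{-1,1}v=0$, and $Q_{1,-1}=\pm Q_{-1,1}$ by \eqref{eq:Qsym}. This is a contradiction. To cover $\ka=-2$ as well, note that the entries of $Q$ span an $\operatorname{ad}\fs$-stable space. For $i>1$ and for $i=0$, the entry $Q_{-i,i}$ acts on $v$ as a multiple of $\la_1-(\ka+1)=0$, because the only term of $(\Om^2)_{-i,i}$ that does not annihilate $v$ is $e_{-i,1}e_{-1,i}$. By \eqref{eq:Qsym} all entries of weight zero annihilate $v$, so $Q=0$ as in the proof of Lemma~\ref{lem:hw}.

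Together with (a) and Theorem~\ref{th:sing}(d), this proves Theorem~\ref{th:list}. Indeed, $\ka+1\in\cK\setminus\{0\}$ exactly when $n=3$, or $n$ is even and $n\le2m+2$.

(d) For $\ka=0$ use Proposition~\ref{prop:triv}(b). Otherwise $\ka\in\cK$ means that $\ka$ is a positive integer. The highest weight of $F^-=F^+$ has $\la_1\ge\ka-1\geq0$, so \eqref{eq:hw} and the value of $C$ give $F^+\simeq F(\ka\pm1)$. The morphism $d^+$ embeds the non-trivial module $F$ in $(F^+)^\flat$. By \eqref{eq:flat} and (c), this excludes $F(\ka+1)$. Hence $S\simeq L_B(\ka-1)$.

The composition factors of $H=F^\flat/F^-$ are of Rumin type, so each is $F(\ka+1)$ or its mirror. The weight space of $V\otimes F$ of weight $(\ka+1)\ep_1$ is spanned by $w\in F^\flat$, so $F(\ka+1)$ occurs exactly once. For $n=2$ the module $F=F(m)$ is its own mirror, so the mirror of $F(\ka+1)$ also occurs exactly once. Now apply Theorem~\ref{th:main}(c).

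It remains to count the trivial factors of $K$. They require $c\in\ZZ_{>0}$. So we consider $M=M_B(k)$, where $k$ is a positive integer and $k>2\ka$. Then $k\ne\ka$, and we need $\dim K/S$.

Let $q\in\Lambda^2V$ be the invariant element, where exterior powers are taken in the super sense, and put $G_j=\Lambda^jV/q\,\Lambda^{j-2}V$. As in \cite{Ru} and \cite[\S6]{BKL}, we divide the de Rham complex with coefficients in $P_0$ by the subcomplex generated by the contact form $\theta$ and by $d\theta$, which is a non-zero multiple of $q$. The result is a complex of $\fg$-modules $M(G_j,j-2\ka)$. Its differential is $y^aD_a$, where the $y^a$ are multiplication operators. The subcomplex is acyclic, because $q$ is not a zero divisor. The de Rham complex of $P_0$ is a tensor product of complexes in one variable. Each of them has one-dimensional cohomology, in degree $1$ for an even variable and in degree $0$ for an odd one. So the cohomology of our complex is one-dimensional and lies at $j=2m+1$.

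In an orthonormal basis of the odd part of $V$, the element $q$ is monic in the first variable. So $\bigoplus G_j$ is free over the polynomials in the second variable, and the $y^a$ have no common kernel. By Lemma~\ref{lem:first}, $(G_j,j)$ is exceptional.

Let $j>2\ka$. By Lemma~\ref{lem:hw}, every composition factor of $G_j$ is $F(j)$ or its mirror, and the weight $j\ep_1$ has multiplicity one. Hence $G_j=F(j)$ for $n\ge3$. For $n=2$, the module $G_j$ is the direct sum of $F(j)$ and its mirror. The sum is direct because the $\ep_1$-coordinates of the weights of $F(j)$ are at least $j-2m>0$, while a root changes this coordinate by at most $1$.

Thus $M(G_k,k-2\ka)$ is $M$, or for $n=2$ the sum of $M$ and its mirror. Let $\tilde S\subset\tilde K$ be the corresponding sums of the submodules $S\subset K$. The outgoing differential is injective on $G_k$, and by \eqref{eq:flat} its image lies in the socle of the next term. So its kernel is $\tilde K$. The image $I$ of the incoming differential is generated by $I_1\simeq G_{k-1}$, and it contains $\tilde S$. (For $n=2$ we use that $I$ is $\tau$-stable and that $S$ is not its own mirror.) So $\dim\tilde K/I$ is $1$ for $k=2m+1$, and $0$ otherwise.

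The trivial module $I/\tilde S$ is generated in degree $1$, so it vanishes unless $k=2\ka+1$. In that case $\tilde S_1$ is zero or a sum of non-trivial irreducible modules, so
\[
\dim I/\tilde S=\dim\Hom_\fs(G_{2\ka},\CC).
\]
The dual of $G_{2\ka}$ is the space of harmonic elements of $\Lambda^{2\ka}V$. For $n\ge2$ the invariants of the even part of $\fs$ in $\Lambda V$ are the polynomials in the orthogonal and the symplectic part of $q$, and the odd part of $\fs$ cuts them down to $\CC[q]$. The Laplacian sends $q^i$ to $4i(i-\ka)q^{i-1}$. Hence the dimension is $1$ if $\ka\in\ZZ_{\ge0}$, and $0$ otherwise.

For $n\ge3$ the two contributions occur at different values of $k$. For $n=2$ both occur at $k=2m+1$, and they are shared equally between $M$ and its mirror.
\end{proof}

\end{document}
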